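\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{npar}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Su{\mathbb{S}}
\def\K{\mathcal{K}}
\def\G{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\g{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fa{\mathfrak{a}}
\def\fsp{\mathfrak{sp}}
\def\fso{\mathfrak{so}}
\def\osp{\mathfrak{osp}}
\def\Pf{\mathrm{Pf}}
\def\str{\mathop{\mathrm{str}}}
\def\ad{\mathop{\mathrm{ad}}}

\begin{document}

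\title{Gelfand-Fuchs cohomology for contact superspaces $\mathbb{A}^{2n+1,m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

All contact supermanifolds of a given dimension are locally isomorphic. The local part of the cohomology theory of contact vector fields is therefore a question about one family of Lie superalgebras: the formal contact vector fields $\K_{2n+1,m}$ on the superspace with $2n+1$ even and $m$ odd coordinates. The subject of this paper is the continuous cohomology $H^\bullet(\K_{2n+1,m},\CC)$.

\begin{npar}[Arbitrary vector fields]
For the Lie superalgebra $W_{r,s}$ of all formal vector fields the answer is known. Let $X_{2d}$ be the part of the universal $GL(r,\CC)$-bundle lying over the $2d$-skeleton of the base, and let $\Su$ be the suspension. A skeleton of negative dimension is empty, and $\Su^k\emptyset=S^{k-1}$.
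\end{npar}

\begin{atheorem}[Gelfand-Fuchs, Astashkevich-Fuchs, Pimenov]\label{thmA}
$$H^\bullet(W_{r,s},\CC)\ \cong\ H^\bullet(\Su^{2s}X_{2(r-s)},\CC).$$
\end{atheorem}

The case $s=0$ is in \cite{GF}, the case $r\le s$ in \cite{AF}, the case $s=1$ in \cite{Pi1}, and the remaining cases in \cite{Pi2}.

\begin{npar}[Contact vector fields]
Let $G=U(1)\times Sp(n)$. Give $BG$ its Schubert cell decomposition, and denote by $Y_{2d}$ the part of the universal $G$-bundle lying over the $2d$-skeleton. The space $Y_{4n+2}$ appears in the study of the purely even algebras $\K_{2n+1,0}$, for which we refer to \cite{Fe}, \cite{Ro} and \cite[Chapter 2]{Fu}. Those results are not used here. For contact superalgebras we know of no published calculation outside of small dimensions, such as $\K_{1,2}\cong W_{1,1}$. See \cite{FL}, \cite{Kor} for the cohomology of vectorial Lie superalgebras in general.

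Throughout the paper
$$n\ge 0,\qquad m\ge 1,\qquad w=2n+2-m.$$
The reflection in one of the odd coordinates is an automorphism of $\K_{2n+1,m}$. It splits the cohomology into an invariant part $H^+$ and an anti-invariant part $H^-$. Our main result is the following.
\end{npar}

\begin{atheorem}\label{thmB}
For all $n\ge0$ and $m\ge1$ we have
$$H^\bullet(\K_{2n+1,m},\CC)^+\ \cong\ H^\bullet(\Su^{2m-2}Y_{2w},\CC).$$
If $m$ is odd, this is the whole cohomology of $\K_{2n+1,m}$.
\end{atheorem}

For even $m$ there is also an anti-invariant part. To describe it we use the ring $R=H^\bullet(BG,\CC)=\CC[c,p_1,\dots,p_n]$, where $\deg c=2$ and $\deg p_j=4j$. For a dg $R$-module $M$ we write $\Lambda[h,e_1,\dots,e_n]\otimes M$ for its Koszul complex, with $dh=c$ and $de_j=p_j$. In \ref{par_graphs} we define, for even $w\ge0$, a finite-dimensional complex of graphs $\G_w$. It depends only on $w$, it lies in degrees $0,\dots,2w$, and $R$ acts on it.

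\begin{atheorem}\label{thmC}
Let $m$ be even, and write $H^{i,-}=H^i(\K_{2n+1,m},\CC)^-$.
\begin{enumerate}[label=\alph*)]
\item If $w<0$, then $H^{i,-}=\CC$ for $i=m-2,\ m-1$, and $H^{i,-}=0$ otherwise.
\item If $w\ge0$, then $H^{i,-}=0$ for $i\le m$, and for $i>m$
$$H^{i,-}\ \cong\ H^{i-m+1}(\Lambda[h,e_1,\dots,e_n]\otimes\G_w).$$
For $w=0$ we have $\G_0=\CC$.
\item If $w\ge2$, then $H^{i,-}=0$ for $i>N=m+2w+n(2n+1)$. The space $H^{N,-}$ is isomorphic to the space $\cA_w$ of trivalent graphs with $w$ vertices modulo the AS and IHX relations.
\end{enumerate}
\end{atheorem}

Thus the cohomology is given in closed form whenever $m$ is odd or $m\ge 2n+2$. For $m>2n+2$ it is that of the Stiefel manifold of orthonormal $2$-frames in $\mathbb{R}^m$. For even $m\le 2n$ we do not give a closed formula for $H^-$. By part (c), such a formula would contain the dimensions of all the spaces $\cA_w$, and these are known only for small $w$.

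\begin{npar}[Outline of the proof]
The cochains dual to the $m$ odd constant vector fields commute, so the cochain complex can be localized with respect to them. This gives a long exact sequence relating $H^\bullet(\K_{2n+1,m})$ to a complex $\cU$, which lives on $\CC^m\setminus0$, and a complex $\cL$, which is supported at the origin. In section \ref{sec_loc} we show that $\cU$ computes the cohomology of a punctured quadric cone.

The complex $\cL$ involves at most $w$ tensor factors. We study it in section \ref{sec_origin} by the spectral sequence of the linear subalgebra. The input is the cohomology of $\osp(m,2n)$ with coefficients in Schur functors of height at most $w$, found in section \ref{sec_osp}. Besides the expected invariants it contains one family of classes, carried by the diagrams whose first column has height exactly $w$. The expected invariants form $\G_w$, and the extra family produces $Y_{2w}$. Section \ref{sec_main} determines the connecting homomorphisms.

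Reducing the spectral sequence to diagrams with a prescribed first column is the technique of \cite[Section 3]{Pi1}. Proposition \ref{prop_osp} is an orthosymplectic counterpart of the calculation in \cite[Section 2]{Pi1}, with a different proof. The relation between cochain complexes and cones of square-zero odd elements goes back to \cite{Gr}; see also \cite{DS}, \cite{ESW}. The complex $\cL$ is a version of the integral forms of \cite{BL}, \cite{CCGN}. The description of symplectic invariants by graphs is due to Kontsevich \cite{Ko}.
\end{npar}

\section{Recollections}

The ground field is $\CC$. In complexes, signs are governed by the total parity, that is, degree plus parity. Parity shifts of modules are suppressed.

\begin{npar}[Schur functors]\label{par_schur}
Symmetric and exterior powers of super vector spaces are formed with the Koszul sign rule. For a super vector space $V$ and the even space $W=\CC^w$ we have
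$$S(V\otimes W)=\bigoplus_\lambda\Sigma^\lambda V\otimes\Sigma^\lambda W,$$
where $\lambda$ runs over the diagrams of height at most $w$. The subspace of weight $(d_1,\dots,d_w)$ for $GL(W)$ is $S^{d_1}V\otimes\dots\otimes S^{d_w}V$. Permutation matrices act by permuting these factors.
\end{npar}

We need the following case of the fundamental theorems of invariant theory.

\begin{theorem}[\cite{We}]\label{thm_weyl}
Consider $2n+2$ vectors in a symplectic space of dimension $2k$, and the skew matrix of their scalar products. The entries of this matrix generate the algebra of symplectic invariants. For $k=n+1$ they are algebraically independent. For $k=n$ the ideal of relations is generated by the Pfaffian of the matrix.
\end{theorem}

\begin{npar}[Lie superalgebra $\K_{2n+1,m}$]
Let $V=V_0\oplus V_1$ have dimension $(2n,m)$. Fix an even nondegenerate form $\langle\ ,\ \rangle$ that is symplectic on $V_0$ and symmetric on $V_1$. It extends to a Poisson bracket $\{\ ,\ \}$ on $S(V)$, and it identifies $(S^kV)^*$ with $S^kV$. In terms of generating functions, $\K=\K_{2n+1,m}$ is the space $\prod_{i,k\ge0}t^iS^kV$ with the bracket
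$$[f,g]=(2-E)f\cdot\partial_tg-\partial_tf\cdot(2-E)g+\{f,g\},$$
where $E$ acts on $t^iS^kV$ by $k$. For $v,v'\in V$, $f,f'\in S^3V$ and any $g$ we get
\begin{equation}\label{eq_br}
\begin{gathered}
{}[1,g]=2\partial_tg,\qquad [v,g]=v\,\partial_tg+\{v,g\},\\
[tv,tv']=\langle v,v'\rangle t^2,\qquad [tv,f]=vf+t\{v,f\},\qquad [f,f']=\{f,f'\}.
\end{gathered}
\end{equation}
The operator $\ad t$ acts on $t^iS^kV$ by $2i+k-2$. Its eigenspaces $\K_j$ begin with
$$\K_{-2}=\CC\cdot1,\qquad \K_{-1}=V,\qquad \K_0=\CC t\oplus\g,\qquad \K_1=tV\oplus S^3V,$$
where $\g=S^2V=\osp(m,2n)$. The even part of $\g$ is $\fsp\oplus\fso$, with $\fsp=\fsp(V_0)$ and $\fso=\fso(V_1)$. We put $\fl=\CC t\oplus\fsp$.
\end{npar}

\begin{npar}[Cochains]\label{par_cochains}
The algebra of continuous cochains is freely generated by the spaces $\K_j^*$, placed in degree $1$. We give $\K_j^*$ weight $j$. Since $t$ acts trivially on cohomology, it suffices to consider the subcomplex $C$ of weight zero. We name the following generators:
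\begin{itemize}
\item $\gamma$ is dual to $1$, and $h$ is dual to $t$;
\item $u_1,\dots,u_{2n}$ are dual to a basis of $V_0$;
\item $z_1,\dots,z_m$ are dual to an orthonormal basis of $V_1$.
\end{itemize}
The $z_i$ commute, while $\gamma$, $h$ and the $u_i$ anticommute.

Let $\sigma\in O(V_1)$ be the reflection $z_1\mapsto -z_1$. Superscripts $\pm$ denote its eigenspaces. The connected group $Sp(V_0)\times SO(V_1)$ acts trivially on $H^\bullet(\K)$. The element $-1_V$ acts on $\K_j$ by $(-1)^j$, hence trivially on $C$. For odd $m$ it differs from $\sigma$ by an element of that connected group. Therefore $H^\bullet(\K)^-=0$ for odd $m$.
\end{npar}

\begin{npar}[Characteristic classes]\label{par_char}
The projection $\K\to\K_0$ is $\K_0$-equivariant, so it is a connection. Its curvature has two components, $c=dh$ and a $\g$-valued component $\Omega$. Every term of the curvature is the product of a generator of negative weight and a generator of positive weight.

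Put $p_j=\str\Omega^{2j}$ for $1\le j\le n$. The cocycles $c$ and $p_j$ are basic for $\K_0$, that is, invariant and killed by all contractions with $\K_0$. They make $C$ a dg algebra over $R=\CC[c,p_1,\dots,p_n]$. Let $e_j$ be the Chern-Simons cochain with $de_j=p_j$. It is basic for $t$, and the restrictions of $e_1,\dots,e_n$ to $\fsp$ are exterior generators of $H^\bullet(\fsp)$.

Denote by $R_{>2w}$ the ideal spanned by the elements of degree greater than $2w$. For $w\ge0$ the cohomology of the $2w$-skeleton of $BG$ is $R/R_{>2w}$. The standard model of a principal bundle gives
\begin{equation}\label{eq_Y}
H^\bullet(Y_{2w})\cong H^\bullet(\Lambda[h,e_1,\dots,e_n]\otimes R/R_{>2w}).
\end{equation}
\end{npar}

Let $M$ be a bounded below dg module over $C$, with compatible contractions and Lie derivatives by elements of $\K_0$. Assume that $t$ acts on $M$ by zero and that $\fsp$ acts semisimply. Write $M_t$ and $M_\fl$ for the subcomplexes of elements that are basic for $t$ and for $\fl$. The next lemma is classical.

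\begin{lemma}\label{lem_koszul}
We have $M=\Lambda[h]\otimes M_t$, and the map $\Lambda[e_1,\dots,e_n]\otimes M_\fl\to M_t$ is a quasi-isomorphism. In particular, $M_\fl$, $M_t$ and $M$ have the same lowest nonzero cohomology group.
\end{lemma}

\begin{proof}
The connection gives $M=\Lambda[h]\otimes\Lambda(\fsp^*)\otimes M'$, where $M'$ is killed by contractions with $\fl$. This proves the first statement. Filter $M_t$ by the degree in $M'$, and filter the Koszul complex by the degree in $M_\fl$. The map induces an isomorphism on the first layers of the spectral sequences, both being $H^\bullet(\fsp)\otimes M_\fl$. Finally, passing to a Koszul complex on generators of positive degree does not change the lowest nonzero cohomology group.
\end{proof}

\section{Cohomology of $\osp(m,2n)$}\label{sec_osp}

In this section $w\ge0$ and $W=\CC^w$. The inverse of the form on $V$ is an invariant element of $\Lambda^2V$. Placing it in the factors $\alpha$ and $\beta$ of $S(V\otimes W)=S(V)^{\otimes w}$, we obtain $\g$-invariants $q_{\alpha\beta}=-q_{\beta\alpha}$. Let $\cP=S(\Lambda^2W)$ be the polynomial algebra in the symbols $q_{\alpha\beta}$, $\alpha<\beta$.

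\begin{proposition}\label{prop_osp}
The relative cohomology $H^\bullet(\g,\fsp;S(V\otimes W))$ is a free $\cP$-module with basis $1,\chi$. The class $\chi$ has degree $m-1$, it transforms under $GL(W)$ by the determinant, and $\sigma\chi=-\chi$.
\end{proposition}

\begin{proof}
Let $B_k$ be the relative cochain algebra for a space $V_0$ of dimension $2k$, with $V_1$ and $W$ unchanged. It is the tensor product of three algebras:
\begin{itemize}
\item the exterior algebra on the cochains $A_{ij}\in\fso^*$, of degree $1$;
\item the exterior algebra on $\theta_{i\alpha}\in V_1\otimes W$, of degree $0$;
\item the symplectic invariants of the vectors $X_1,\dots,X_m,x_1,\dots,x_w$.
\end{itemize}
Here the components of the $X_i$ are the cochains dual to the odd part $V_0\otimes V_1$ of $\g$, and have degree $1$. The components of the $x_\alpha$ span $V_0\otimes W$, and have degree $0$. There are $m+w=2n+2$ vectors in all. Denote their scalar products by
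$$F_{ij}=\langle X_i,X_j\rangle,\qquad \psi_{i\alpha}=\langle X_i,x_\alpha\rangle,\qquad \omega_{\alpha\beta}=\langle x_\alpha,x_\beta\rangle .$$

By theorem \ref{thm_weyl}, the algebra $B_{n+1}$ is freely generated by $A,\theta,F,\psi,\omega$. Up to nonzero constants,
$$dA=F+(\text{terms }AA),\qquad d\theta=\psi+(\text{terms }A\theta),\qquad q=\omega+(\text{terms }\theta\theta).$$
So $B_{n+1}$ is also freely generated by $A,dA,\theta,d\theta$ and the cocycles $q_{\alpha\beta}$. Hence its cohomology is $\cP$, in degree $0$.

Restricting cochains and projecting the coefficients gives a map of dg algebras $B_{n+1}\to B_n$. By theorem \ref{thm_weyl} it is onto, and its kernel is generated by the Pfaffian $\Pf$ of the matrix of scalar products. This element is not a zero divisor. It has degree $m$, and it transforms by the determinant under both $GL(W)$ and $O(V_1)$.

The kernel is a subcomplex, so $d\,\Pf=a\cdot\Pf$ for a unique $a$ of degree $1$. This $a$ is invariant under $GL(W)\times O(V_1)$. Invariance under $GL(W)$ gives $a\in\fso^*$, and invariance under $O(V_1)$ then gives $a=0$. We obtain an exact sequence of complexes
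$$0\to B_{n+1}[-m]\xrightarrow{\ \Pf\ }B_{n+1}\to B_n\to0 .$$
Since $m\ge1$, the first map is zero on cohomology. Therefore $H^\bullet(B_n)^+=\cP$, and the connecting map identifies $H^\bullet(B_n)^-$ with a copy of $\cP$ in degree $m-1$, twisted by the two determinants.
\end{proof}

\begin{remark}
Let $\lambda$ have height at most $w$. The proposition says that $H^\bullet(\g,\fsp;\Sigma^\lambda V)^-$ is nonzero exactly when the first column of $\lambda$ has height $w$ and all other columns have even height. The cocycle $\Pf$ is an algebraic analog of the Thom form of \cite{MQ}.
\end{remark}

\section{Localization}\label{sec_loc}

\begin{npar}[The long exact sequence]
The differential, the contractions and the Lie derivatives are derivations, so they extend to localizations of the cochain algebra. Consider the exact \v Cech sequence
$$0\to\CC[z]\to\bigoplus_i\CC[z]_{z_i}\to\dots\to\CC[z]_{z_1\cdots z_m}\to\frac1{z_1\cdots z_m}\CC[z_1^{-1},\dots,z_m^{-1}]\to0 .$$
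Tensor it with the free algebra on all the other generators, and take the part of weight zero. The first term becomes $C$. Let $\cU$ be the total complex of the $m$ middle terms. Let $\cL$ be the last term, with all degrees raised by $m$. We get a long exact sequence
\begin{equation}\label{eq_les}
\dots\to H^i(\cL)\to H^i(C)\to H^i(\cU)\xrightarrow{\ \delta\ }H^{i+1}(\cL)\to\cdots
\end{equation}
The same construction gives such sequences for the $t$-basic and the $\fl$-basic subcomplexes. They are compatible with each other and with $\sigma$, and the $\fl$-basic one is $R$-linear.

The weight zero parts of the localizations form a sheaf $\cC$ of dg algebras on the projective space $\PP=\PP(V_1)$, and $\cU$ is its \v Cech complex. In a monomial of weight zero, a factor of weight $j$ other than the $z_i$ is balanced by a function of $z$ of degree $j$. It therefore contributes $j+1$ to the degree. As $\gamma$ and the $u_i$ anticommute, $\cC$ is bounded below and is a vector bundle of finite rank in each degree. Hence $H^\bullet(\cU)$ is the hypercohomology of $\cC$, and lemma \ref{lem_koszul} applies to $\cU$ and $\cL$.
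\end{npar}

Let $s=\sum z_i^2$, and let $Q\subset\PP$ be the quadric $s=0$. It is empty for $m=1$. Recall that $H^q(Q,\Omega^p)=0$ for $p\neq q$. The part $H^\bullet(Q)^+$ has a basis consisting of the powers $0,\dots,m-2$ of the hyperplane class. The part $H^\bullet(Q)^-$ is zero for odd $m$. For even $m$ it is spanned by a class $\pi$ of degree $m-2$, and $\pi^2\neq0$.

\begin{proposition}\label{prop_quadric}
There is a $\sigma$-equivariant isomorphism of rings $H^\bullet(\cU_t)\cong H^\bullet(Q)$. It takes $c$ to a nonzero multiple of the hyperplane class.
\end{proposition}

\begin{proof}
Consider the subalgebra $\fa=\CC\cdot1\oplus V_1\oplus\CC t$ of $\K$. The sheaf $\cC_t$ is generated by $\gamma$, the $z_i$ and the space $(\K/\fa)^*$. Filter it by the number of factors from $(\K/\fa)^*$. This filtration is multiplicative, preserved by $d$, and finite in each degree.

The induced differential $d_0$ on the associated graded kills the $z_i$ and sends $\gamma$ to a nonzero multiple of $s$. On $(\K/\fa)^*$ it is the transpose of $\ad z$, where $z\in V_1$ is the tautological point, plus a term divisible by $\gamma$. Since $s$ is not a zero divisor, dividing by the ideal $(\gamma,s)$ is a quasi-isomorphism. The $p$-th graded piece then becomes the $p$-th symmetric power of a complex of vector bundles on $Q$. The fiber of this complex at $[z]$ is dual to $(\K/\fa,\ad z)$.

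Let $z\ne0$ be isotropic, and choose $z'\in V_1$ with $\langle z,z'\rangle=1$. By \eqref{eq_br}, $\ad z$ is an odd derivation of the algebra of generating functions, and it sends $z'$ to $1$. Multiplication by $z'$ is thus a contracting homotopy, and $(\K,\ad z)$ is exact. The subcomplex $\fa$ has the form $\CC t\to V_1\to\CC$, with homology $z^\perp/\CC z$. So the homology of $\K/\fa$ is isomorphic to $z^\perp/\CC z$. It is represented by elements of $\fso\subset\K_0$, and it is identified with the tangent space $T_{[z]}Q$ by the action of $\fso$ on $Q$.

The homology has constant rank, so the complex of bundles splits locally. Hence the $p$-th graded piece of $\cC_t$ is quasi-isomorphic to $\Omega^p_Q$ placed in degree $p$. We obtain a multiplicative spectral sequence
$$E_1^{pq}=H^q(Q,\Omega^p)\ \Rightarrow\ H^{p+q}(\cU_t).$$
It is concentrated on the diagonal $p=q$, which gives the isomorphism of rings.

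On the open set $U_i=\{z_i\neq0\}$ put $h_i=h\pm dz_i/z_i$, with the sign chosen so that the contraction with $t$ vanishes. Then $h_i$ is $\fl$-basic and $dh_i=c$. So $c$ is cohomologous, up to sign, to the \v Cech cocycle $d\log(z_i/z_j)$. The restriction of $d(z_i/z_j)$ to $\fso$ is, up to sign, the derivative of $z_i/z_j$ along the action. Thus the cocycle represents plus or minus the hyperplane class in $H^1(Q,\Omega^1)$.
\end{proof}

\begin{lemma}\label{lem_open}
\begin{enumerate}[label=\alph*)]
\item $H^\bullet(\cU_\fl)^+=R/(c^{m-1})$. For even $m$, the part $H^\bullet(\cU_\fl)^-$ is a free $\CC[p_1,\dots,p_n]$-module on one generator, which lifts $\pi$ and is denoted by the same letter.
\item For $m=1$ the complex $\cU$ is acyclic. For $m\ge2$ the part $H^\bullet(\cU)^+$ has one basis element in each of the degrees $0$ and $2m-3$. For even $m$ the part $H^\bullet(\cU)^-$ has a basis $\pi,\pi'$, of degrees $m-2$ and $m-1$, and the contraction with $t$ takes $\pi'$ to $\pi\in H^{m-2}(\cU_t)$.
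\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from proposition \ref{prop_quadric} and the Gysin sequence of $\cU=\Lambda[h]\otimes\cU_t$.

For (a), consider the map $\bigoplus_{k=0}^{m-2}\CC[p_1,\dots,p_n]\,c^k\to\cU^+_\fl$. By lemma \ref{lem_koszul} and proposition \ref{prop_quadric}, it becomes a quasi-isomorphism after passing to Koszul complexes in $e_1,\dots,e_n$. Its cone has no lowest nonzero cohomology group, so the map is a quasi-isomorphism. The class $\pi$ has the lowest degree in $H^\bullet(\cU_t)^-$, so it lifts to $\cU_\fl^-$, and the same argument applies to it.

It remains to see that $c^{m-1}=0$ in $H^\bullet(\cU_\fl)$. On $U_0=\{s\ne0\}$ the coboundary $d(\gamma/s)$ is a nonzero constant plus a nilpotent element, hence invertible. So the class $1$ vanishes on $U_0$. The class $c$ vanishes on each $U_i$ with $i\ge1$, because $c=dh_i$ there. The sets $U_0,U_1,\dots,U_{m-1}$ cover $\PP$. A product of classes, each of which vanishes on one member of an open cover, is zero. Therefore $1\cdot c^{m-1}=0$.
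\end{proof}

\section{Cohomology supported at the origin}\label{sec_origin}

\begin{npar}[Structure of $\cL$]\label{par_L}
The part of $\cL$ formed from $\K_{-1}^*$ is
$$\cI=\frac1{z_1\cdots z_m}\CC[z_1^{-1},\dots,z_m^{-1}]\otimes\Lambda[u_1,\dots,u_{2n}].$$
Consider the functional on $\cI$ that takes the coefficient of $\beta=u_1\cdots u_{2n}/(z_1\cdots z_m)$. It vanishes on all partial derivatives. Since $\g$ acts by linear vector fields of supertrace zero, the functional is $\g$-invariant. It defines a perfect pairing of $\cI$ with $\CC[z]\otimes\Lambda[u]=\Lambda(V^*)$, and so an isomorphism of $\g$-modules
$$\cI\ \cong\ \bigoplus_{a\ge0}\Lambda^aV.$$
Under it, multiplication by an element of $V^*$ becomes contraction, and a partial derivative becomes exterior multiplication. The summand $\Lambda^aV$ has weight $m-2n+a$ and contributes $2n-a$ to the degree in $\cL$. Since $\sigma\beta=-\beta$, the reflection acts on it by \emph{minus} the natural action.

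It follows that $\cL=\Lambda(\K_0^*)\otimes T$, where $T$ is the sum of the terms
\begin{equation}\label{eq_T}
\gamma^\epsilon\,\Lambda^aV\otimes\bigotimes_{j\ge1}\Lambda^{b_j}(\K_j^*),\qquad \epsilon\in\{0,1\},\qquad a+\sum_j jb_j=w-2+2\epsilon .
\end{equation}
The term \eqref{eq_T} has degree
\begin{equation}\label{eq_deg}
m-\epsilon+\sum_j(j+1)b_j .
\end{equation}
In particular, $\cL=0$ for $w<0$. For the rest of the section we assume $w\ge0$.

Filtering by the degree in $T$, we get the Hochschild-Serre spectral sequence
\begin{equation}\label{eq_HS}
E_1^{pq}=H^q(\g,\fsp;T^p)\ \Rightarrow\ H^{p+q}(\cL_\fl).
\end{equation}
Each $\K_j^*$ is a sum of symmetric powers of $V$. So \eqref{eq_T} is a sum of direct summands of tensor products of $a+\sum b_j\le w$ symmetric powers. By \ref{par_schur}, proposition \ref{prop_osp} applies to it. Because of the sign of $\beta$, the part $E_1^-$ comes from $\cP$ and lies in the row $q=0$. The part $E_1^+$ comes from $\chi\cP$ and lies in the row $q=m-1$.
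\end{npar}

\begin{proposition}\label{prop_plus}
There is a cocycle $\xi\in\cL^+_\fl$ of degree $2m-2$ such that multiplication by $\xi$ defines a quasi-isomorphism of dg $R$-modules
$$(R/R_{>2w})[2-2m]\ \to\ \cL^+_\fl .$$
Consequently $H^i(\cL)^+\cong H^{i-2m+2}(Y_{2w})$.
\end{proposition}

\begin{proof}
All $w$ entries of a weight of $\chi\cP$ are positive. Hence a term \eqref{eq_T} contributes to $E_1^+$ only if it has exactly $w$ factors. This forces $\epsilon=1$ and $b_j=0$ for $j\ge2$. Since $\K_1^*\cong V\oplus S^3V$, we are left with the terms
$$T_{k,i}=\gamma\,\Lambda^{w-k}V\otimes\Lambda^iV\otimes\Lambda^{k-i}(S^3V),\qquad 0\le i\le k\le w .$$
The contribution of $T_{k,i}$ has total degree $2m-2+2k$. All these degrees are even, so the invariant part of \eqref{eq_HS} degenerates. Let $\xi$ be a cocycle representing $\chi\in H^{m-1}(\g,\fsp;T_{0,0})$.

The module $T_{k,i}$ lies in the subspace of $S(V\otimes W)$ of weight $(1,\dots,1,3,\dots,3)$, with $k-i$ entries equal to $3$. It is the part on which the subgroup $S_{w-k}\times S_i\times S_{k-i}$ of $GL(W)$ acts by the sign. This subgroup also acts on $\chi$ by the sign. Therefore the contribution of $T_{k,i}$ is $\chi$ times the space of $S_{k-i}$-invariants in $\cP$ of weight $(0,\dots,0,2,\dots,2)$.

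A monomial in the $q_{\alpha\beta}$ of this weight is a product of cycles $q_{\alpha_1\alpha_2}q_{\alpha_2\alpha_3}\cdots q_{\alpha_l\alpha_1}$. Reversing a cycle multiplies it by $(-1)^l$. So the invariants have a basis of symmetrized products of even cycles, indexed by the partitions $J=(j_1,j_2,\dots)$ with $2|J|=k-i$. As an element of $S^{k-i}(S^2V)=S^{k-i}(\g^*)$, the basis vector $q_J$ is a nonzero multiple of the polynomial $\prod_r\str x^{2j_r}$. Note that $2j_r\le w\le2n+1$, so $j_r\le n$. Thus $E_1^+$ has a basis indexed by the monomials $c^ip_J$ of $R$ of degree at most $2w$.

We now compare this basis with the classes $c^ip_J\,\xi$. The terms of the curvature that contain $\gamma$ annihilate $T_{k,i}$. The remaining terms are dual to the brackets
$$[v,f]=\{v,f\}\quad(f\in S^3V),\qquad [v,tv']=vv'+\langle v,v'\rangle t .$$
Up to nonzero constants, they act as follows.
\begin{itemize}
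\item Multiplication by $c$ removes a vector $v$ from the first exterior power and places it in $V\subset\K_1^*$.
\item Multiplication by the component $\varphi(\Omega)$, where $\varphi\in\g^*=S^2V$, removes a vector $v$ and inserts $v\varphi\in S^3V$, plus a term lying in $V\subset\K_1^*$.
\end{itemize}
Hence $c^ip_J\,\xi$ has no component in $T_{k,i'}$ for $i'<i$. Its component in $T_{k,i}$ is obtained by multiplying $k-i$ of the $w$ antisymmetrized vectors by the factors of $q_J$. This is a nonzero multiple of the product $\chi q_J$ in $S(V\otimes W)$. By triangularity, the classes $c^ip_J\,\xi$ of degree at most $2m-2+2w$ form a basis of $H^\bullet(\cL_\fl)^+$.

An element of $R_{>2w}$ is a sum of terms with more than $w$ factors of positive weight. By \eqref{eq_T} it annihilates $\cL$. So the map in the statement is well defined, and it is a quasi-isomorphism. The last assertion follows from lemma \ref{lem_koszul} and \eqref{eq_Y}.
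\end{proof}

\begin{npar}[The graph complex]\label{par_graphs}
Let $m$ be even, so that $w$ is even. Define $\G_w$ to be the complex $(T^\g)^-$ of $\K_0$-basic elements of $\cL^-$, with all degrees lowered by $m-1$. It is a dg $R$-module. Since $E_1^-$ is the single row $(T^\g)^-$, the inclusion
\begin{equation}\label{eq_G}
\G_w[1-m]\ \to\ \cL^-_\fl
\end{equation}
is a quasi-isomorphism.

By proposition \ref{prop_osp}, a basis of $\G_w$ is obtained by antisymmetrizing monomials in the $q_{\alpha\beta}$. Such a monomial is a graph without loops, possibly disconnected, with one edge for each factor. Its vertices are of two kinds:
\begin{itemize}
\item $a$ univalent vertices, called hairs, which come from $\Lambda^aV$;
\item inner vertices. An inner vertex of valence $k$ carries a label $i\ge0$. It stands for $(t^iS^kV)^*$, and its weight $j=2i+k-2$ must be positive.
\end{itemize}
The graph also carries a mark $\epsilon\in\{0,1\}$, and it must satisfy the equation in \eqref{eq_T}. Transposing two vertices or reversing an edge changes the sign. The degree of the graph is $1-\epsilon+\sum(j+1)$, summed over the inner vertices, and it lies between $0$ and $2w$.

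The differential and the action of $R$ are built from the bracket of $\K$ and from contraction and exterior multiplication on $\Lambda(V)$. All these are composed of permutations of factors, the form on $V$ and its inverse. They therefore act on graphs by universal formulas, in which a closed circle is replaced, up to sign, by the superdimension $2n-m=w-2$. Hence $\G_w$ depends only on $w$. Clearly $\G_0=\CC$.
\end{npar}

\begin{lemma}\label{lem_graphs}
We have $H^0(\G_w)=\CC$, $H^1(\G_w)=0$, and $H^{2w}(\G_w)\cong\cA_w$ for $w\ge 2$.
\end{lemma}

\begin{proof}
Graphs of degree $0$ and $1$ have no inner vertices. So $\G_w^0$ is the line of invariants in $\gamma\,\Lambda^wV$. The space $\G^1_w$ is zero for $w=0$, and otherwise it is spanned by an invariant $y\in\Lambda^{w-2}V$. Only the bracket $[1,tv]=2v$ contributes to $dy$. Thus $dy$ is a nonzero multiple of $\gamma\sum_l\pm(v_l\wedge y)\otimes(tv_l)^*$, where $v_l$ runs over a basis of $V$. Exterior multiplication by a nonzero odd vector is injective on $\Lambda(V)$, so $dy\ne0$. The differential is injective on $\G^1_w$ and hence zero on $\G^0_w$. This gives the first two statements.

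Graphs of degree $2w$ and $2w-1$ have $\epsilon=1$ and no hairs. In degree $2w$ there are $w$ vertices of weight $1$, which are univalent or trivalent. In degree $2w-1$ there are $w-2$ such vertices and one vertex of weight $2$, whose valence is $0$, $2$ or $4$. The differential splits the latter vertex according to the second line of \eqref{eq_br}:
\begin{itemize}
\item a vertex of valence $0$ becomes an edge with two univalent ends;
\item a vertex of valence $2$ becomes a trivalent vertex joined to a univalent one;
\item a vertex of valence $4$ becomes the sum of its three splittings into two trivalent vertices, plus graphs with a univalent vertex.
\end{itemize}
By the first two rules, the coboundaries contain all graphs with a univalent vertex. Modulo these, the third rule is the IHX relation. For trivalent graphs the sign rule of \ref{par_graphs} is equivalent to the AS relation \cite{Ko}.
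\end{proof}

\section{Cohomology of $\K_{2n+1,m}$}\label{sec_main}

We first determine the invariant part of the cohomology relative to $\fl$.

\begin{theorem}\label{thm_rel}
The characteristic map induces an isomorphism of rings
$$R/(c^{m-1}R_{>2w})\ \cong\ H^\bullet(\K,\fl;\CC)^+ .$$
If $w\ge0$, the image of $\xi$ in $H^{2m-2}(\K,\fl;\CC)$ is a nonzero multiple of $c^{m-1}$.
\end{theorem}

\begin{proof}
For $w<0$ we have $\cL=0$ and $R_{>2w}=R$, so the statement is lemma \ref{lem_open}(a). Let $w\ge0$. The groups $H^\bullet(\cL_\fl)^+$ and $H^\bullet(\cU_\fl)^+$ lie in even degrees. The $\fl$-basic version of \eqref{eq_les} therefore gives an exact sequence of $R$-modules
$$0\to(R/R_{>2w})\,\xi\to H^\bullet(\K,\fl)^+\to R/(c^{m-1})\to0 .$$
In particular $c^{m-1}=\alpha\xi$ for some $\alpha\in\CC$. Both assertions follow once we show that $\alpha\ne0$.

The functions $1$, $V_0$, $t$, $S^2V_0$, $tV_0$, $t^2$ span a subalgebra $\fsp(2n+2)$ of $\K$ containing $\fl$. Its cohomology relative to $\fl$ is that of $Sp(n+1)/G=\CC\PP^{2n+1}$. The $2$-form $c$ pairs $V_0$ with $tV_0$ and $1$ with $t^2$, so it restricts to an invariant symplectic form on this space. Hence $c^{2n+1}\neq0$ in $H^\bullet(\K,\fl)$. The inequality $w\ge0$ means that $m-1\le2n+1$. So $c^{m-1}\ne0$ and $\alpha\neq0$.
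\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
The statement about odd $m$ was shown in \ref{par_cochains}. If $m=1$, then $\cU$ is acyclic, and $H^\bullet(\K)^+\cong H^\bullet(Y_{2w})$ by proposition \ref{prop_plus}. If $w<0$, then $\cL=0$. In this case lemma \ref{lem_open}(b) gives the cohomology of $S^{2m-3}=\Su^{2m-2}\emptyset$.

Let $m\ge2$ and $w\ge0$. By proposition \ref{prop_plus}, the cohomology $H^\bullet(\cL)^+$ begins in degree $2m-2$, where it is spanned by $\xi$. By theorem \ref{thm_rel}, the image of $\xi$ in $H^\bullet(\K)$ is a multiple of $c^{m-1}=d(hc^{m-2})$, so it vanishes. Hence the connecting map
$$\delta\colon H^{2m-3}(\cU)^+\to H^{2m-2}(\cL)^+$$
is a surjection between one-dimensional spaces. From \eqref{eq_les} and lemma \ref{lem_open}(b) we get
\begin{align*}
H^0(\K)^+&=\CC,\\
H^i(\K)^+&=0\quad\text{for }0<i\le2m-2,\\
H^i(\K)^+&\cong H^{i-2m+2}(Y_{2w})\quad\text{for }i>2m-2 .
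\end{align*}
This is the cohomology of $\Su^{2m-2}Y_{2w}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmC}]
Part (a) follows from $\cL=0$ and lemma \ref{lem_open}(b). Let $w\ge0$. By \eqref{eq_G} and lemma \ref{lem_graphs}, the cohomology $H^\bullet(\cL_\fl)^-$ begins with a line in degree $m-1$, and it vanishes in degree $m$.

We claim that $\delta\pi\ne0$ in $H^{m-1}(\cL_\fl)$. Otherwise $\pi$ lifts to a class $\tilde\pi\in H^{m-2}(\K,\fl)^-$. We have $H^m(\cU_\fl)^-=0$ by lemma \ref{lem_open}(a), and $H^m(\cL_\fl)^-=0$. So $H^m(\K,\fl)^-=0$, which gives $c\tilde\pi=0$ and $c\tilde\pi^2=0$. On the other hand, $\tilde\pi^2$ is a nonzero element of $H^{2m-4}(\K,\fl)^+$, because its image in $H^\bullet(Q)$ is $\pi^2$. By theorem \ref{thm_rel}, the ring $H^\bullet(\K,\fl)^+$ agrees with $R$ in degrees up to $2m-2$. Therefore $c\tilde\pi^2\neq0$. This contradiction proves the claim.

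By lemma \ref{lem_koszul}, the class $\delta\pi$ remains nonzero in $H^{m-1}(\cL_t)^-$, and it spans $H^{m-1}(\cL)^-$. The contraction with $t$ takes $\delta\pi'$ to $\pm\delta\pi$, so $\delta\pi'\ne0$ as well. By lemma \ref{lem_koszul} and \eqref{eq_G},
$$H^i(\cL)^-\cong H^{i-m+1}(\Lambda[h,e_1,\dots,e_n]\otimes\G_w).$$
Since $H^0(\G_w)=\CC$ and $H^1(\G_w)=0$, the space $H^m(\cL)^-$ has dimension at most one. Thus $\delta$ maps $H^\bullet(\cU)^-$ isomorphically onto the part of $H^\bullet(\cL)^-$ in degrees at most $m$. Part (b) now follows from \eqref{eq_les}.

The top degree of the Koszul complex is $2w+1+n(2n+1)$. Its cohomology in that degree is $he_1\cdots e_n\cdot H^{2w}(\G_w)$. Part (c) follows from (b) and lemma \ref{lem_graphs}.
\end{proof}

\begin{remark}[Examples]
For $w\ge0$ the first nonzero group $H^i(Y_{2w})$ with $i>0$ is $H^{2w+1}(Y_{2w})\cong R^{2w+2}$. So for every $m\le2n+2$ the first invariant classes of positive degree appear in degree $4n+3$. They are indexed by the monomials of degree $2w+2$ in $c,p_1,\dots,p_n$.

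For $\K_{1,1}$, $\K_{1,2}$ and $\K_{1,3}$ theorems \ref{thmB} and \ref{thmC} give the cohomology of $S^3$. In the case of $\K_{1,2}\cong W_{1,1}$ this agrees with theorem \ref{thmA}. For $\K_{3,4}$ we have $w=0$ and $Y_0=S^1\times S^3$. The invariant classes of positive degree lie in degrees $7,9,10$, and the anti-invariant ones in degrees $6,7$.
\end{remark}

\end{document}
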